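# A short proof that realtime one-counter automata are learnable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruyère, Pérez and Staquet proved that realtime one-counter automata can be learned from four kinds of queries, in exponential time and with polynomially many equivalence and partial equivalence queries. We prove a stronger statement in three short paragraphs that cite no other result. Our learner uses only membership and equivalence queries, works with arbitrary counterexamples, runs in polynomial space, and returns an automaton with the fewest possible states. It asks at most $t+1$ equivalence queries, where $t$ is the length of the longest counterexample.

## 1. The problem

Let $\Sigma$ be a nonempty finite alphabet. A *realtime one-counter automaton* (ROCA) is a tuple $\mathcal A=(Q,\Sigma,\delta_{=0},\delta_{>0},q_0,F)$. Here $Q$ is a finite set of states, $q_0\in Q$, $F\subseteq Q$, and

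$$
\delta_{=0}:Q\times\Sigma\to Q\times\{0,+1\},\qquad
\delta_{>0}:Q\times\Sigma\to Q\times\{-1,0,+1\}
$$

are total functions. The automaton starts in $q_0$ with counter $0$. On each letter it updates its state and counter, using $\delta_{=0}$ if the counter is zero and $\delta_{>0}$ otherwise. It accepts if it ends in a state of $F$ with counter $0$. Its language is $L(\mathcal A)$.

Fix a target ROCA $\mathcal A$, and put $L=L(\mathcal A)$, $n=|Q|$ and $k=|\Sigma|$. Let $L_\ell$ be the set of words of $L$ along which the counter of $\mathcal A$ never exceeds $\ell$. The learner is given only $\Sigma$. The teacher of [5] answers four kinds of queries.

- **Membership:** is the word $u$ in $L$?
- **Counter value:** for a prefix $u$ of a word of $L$, what is the counter of $\mathcal A$ after reading $u$?
- **Partial equivalence:** for a deterministic finite automaton (DFA) $D$ and a bound $\ell$, is $L(D)=L_\ell$?
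- **Equivalence:** for a ROCA $H$, is $L(H)=L$?

A negative answer to either of the last two comes with a *counterexample*, which may be any word on which the two languages differ. Let $t$ be the length of the longest counterexample returned, or $0$ if there is none. Inside $O(\cdot)$, read $t$ as $\max(t,1)$. As in [5], "exponential" means $2^{\mathrm{poly}(n,k,t)}$.

## 2. Previous results and what is new

The main theorem of [5] is the following.

> **Theorem (Bruyère, Pérez, Staquet).** With the teacher above, a ROCA accepting $L$ can be computed in time and space exponential in $n$, $k$ and $t$. The learner asks $O(t^3)$ partial equivalence queries, $O(nt^2)$ equivalence queries, and a number of membership and counter value queries exponential in $n$, $k$ and $t$.

Their proof builds on Neider and Löding [12]. It shows that an infinite behavior graph is ultimately periodic and that this structure can be recovered from a finite fragment. It learns the fragment with observation tables containing wildcards, which need a substantial termination analysis. Fahmy and Roos [6] had proposed an algorithm earlier, but the authors of [5] report that they could not verify it.

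The strongest later results I know are two by Mathew, Penelle and Sreejith. Both use acceptance by final state and a different teacher.

- In [10] they learn a minimal automaton among those with the same language and counter values as the target, using polynomially many queries and calls to a SAT solver. The teacher reveals counter values on all words and returns shortest counterexamples. The proof uses observation tables, minimal separating DFAs and a bound on the length of distinguishing words.
- In [11] they learn general deterministic one-counter automata in polynomial time from membership queries and shortest counterexamples. The proof analyzes the structure of a learned DFA and uses the polynomial bound on distinguishing words from [4].

Both papers note that a length-bounded partial equivalence query can replace shortest counterexamples. Guha, Majumdar, Mathew and Sreejith [8] give a practical semi-algorithm based on state merging.

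The closest argument to ours is a remark in the introduction of [10]: one can enumerate all automata and submit each to an equivalence query, in exponential time and polynomial space. As noted there, this takes exponentially many equivalence queries, so it does not prove the theorem above.

**What is new.** One test added to that enumeration cuts the number of equivalence queries to $t+1$. This proves the whole theorem in the following stronger form.

> **Theorem 1.** There is a deterministic learner, using only membership and equivalence queries, that returns a ROCA for $L$ with the minimum number of states. Whatever counterexamples the teacher chooses:
>
> 1. it asks at most $t+1$ equivalence queries;
> 2. its running time, and hence its number of membership queries, is at most $2^{O(nk\log(n+1)+t\log(k+1))}$;
> 3. it uses space polynomial in $n$, $k$ and $t$.

Theorem 1 meets every bound of the original theorem.

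| Resource | Theorem of [5] | Theorem 1 |
|---|---|---|
| Equivalence queries | $O(nt^2)$ | at most $t+1$ |
| Partial equivalence queries | $O(t^3)$ | none |
| Counter value queries | exponential | none |
| Membership queries | exponential | exponential |
| Time | exponential | exponential |
| Space | exponential | polynomial |

The counting argument in Section 5.1 of the arXiv version of [5] obtains the first two bounds in the opposite order. Theorem 1 implies that version too.

Identification by enumeration is due to Gold [7]. Trading equivalence queries for membership queries is also an old theme; see Balcázar, Díaz, Gavaldà and Watanabe [3]. The contribution here is the observation that these elementary ideas suffice for the theorem of [5], which I have not seen in the literature.

## 3. Proof of Theorem 1

A *candidate* is a ROCA over $\Sigma$ with state set $\{1,\dots,m\}$, for some $m\ge1$, and initial state $1$. Order the candidates by $m$, and those with equal $m$ lexicographically by their transition tables and final sets. The learner is as follows.

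```text
ℓ := 0
for each candidate H, in order:
    test by membership queries whether H agrees with L
        on every word of length at most ℓ
    if it does, ask an equivalence query for H:
        on "yes":               return H
        on a counterexample w:  ℓ := |w|
```

**Correctness.** Take a ROCA for $L$ with the fewest states, and rename its states to obtain a candidate $H^*$. It has at most $n$ states, and only finitely many candidates precede it. If the learner reaches $H^*$, then $H^*$ passes the test and the teacher answers yes. So the learner stops at or before $H^*$. Its output has been confirmed by the teacher and has no more states than $H^*$.

**Equivalence queries.** A candidate is submitted only if it agrees with $L$ on all words of length at most $\ell$. Its counterexample is therefore longer than $\ell$, and this length becomes the new $\ell$. So the lengths of successive counterexamples form a strictly increasing sequence in $\{1,\dots,t\}$. There are at most $t$ negative answers, followed by one positive answer.

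**Time and space.** There are $2^m(2m)^{mk}(3m)^{mk}$ candidates with $m$ states, so the learner examines at most $n\,2^n(6n^2)^{nk}$ candidates. Since $\ell\le t$ throughout, it tests each on at most $(k+1)^t$ words. Generating the next candidate, generating the next word, and running a candidate on a word each take polynomial time. The total time is thus at most

$$
n\,2^n(6n^2)^{nk}\,(k+1)^t\cdot\mathrm{poly}(n,k,t)
\;=\;2^{O(nk\log(n+1)+t\log(k+1))}.
$$

The learner stores only $\ell$, one candidate, one word of length at most $t$, and the state and counter of one run. This takes polynomial space. ∎

## 4. Complement: polynomially many queries of every kind

The proof of the theorem of [5] is now complete. This section shows that the same learner can avoid exponentially many membership queries by using the other two query types of [5]. The idea of learning a counter-bounded part of $L$ as a regular language comes from [5, 6, 12]. Polynomial query bounds for related teachers appear in [10, 11].

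We use one published result.

> **Theorem (Angluin [1]).** Suppose $R\subseteq\Sigma^*$ is accepted by a complete DFA with $s$ states. The algorithm $L^*$ learns a DFA for $R$ from membership queries for $R$ and at most $s$ equivalence queries on DFAs. Its running time is polynomial in $s$, $k$ and the length of the longest counterexample.

**Proposition 2.** With the teacher of Section 1, a ROCA for $L$ with the minimum number of states can be learned in exponential time and polynomial space, using

- at most $1+\log_2(t+1)$ equivalence queries,
- $O(nt)$ partial equivalence queries, and
- $\mathrm{poly}(n,k,t)$ membership and counter value queries.

*Proof.* Make two changes to the learner.

First, on a counterexample $w$ to an equivalence query, set $\ell:=2|w|$. These counterexamples $w_1,\dots,w_r$ now satisfy $|w_1|\ge1$ and $|w_{i+1}|\ge2|w_i|+1$. Hence $2^r-1\le t$, which gives the bound on equivalence queries, and $\sum_i|w_i|\le2t$.

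Second, each time $\ell$ is set, including at the start, run $L^*$ to learn a DFA $D$ for $L_\ell$. Its equivalence queries are exactly partial equivalence queries. To decide whether $u\in L_\ell$, ask whether $u\in L$. If so, ask for the counter value of each prefix of $u$ and compare it with $\ell$. These counter value queries are permitted because $u\in L$.

The counter rises by at most one per letter, so $L_\ell$ and $L$ agree on words of length at most $\ell$. The learner can therefore test candidates against $D$ without further queries, and the correctness argument is unchanged.

The language $L_\ell$ is accepted by a DFA with $n(\ell+1)+1$ states: the pairs in $Q\times\{0,\dots,\ell\}$ and a rejecting sink. The variable $\ell$ takes $r+1\le t+1$ values, each at most $2t$, and their sum is at most $4t$. So the runs of $L^*$ together ask at most $(n+1)(5t+1)$ partial equivalence queries. They take polynomial time, which also bounds their space and their other queries. The enumeration is bounded as in Section 3, with $2t$ in place of $t$. ∎

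The first change alone improves item 1 of Theorem 1 to $1+\log_2(t+1)$ and leaves the rest of that theorem intact.

## 5. Remarks

**The parameter $t$.** As in [5] and in the usual query model [1, 2], $t$ depends on the run. The learner of Theorem 1 does not force it to be huge, because every hypothesis has at most $n$ states.

Indeed, there is a polynomial $f$ such that two inequivalent deterministic one-counter automata with at most $m$ states, accepting by final state, differ on a word of length at most $f(m)$ ([4], as stated in [11]). Adding an end marker and two states converts our acceptance condition to that one. So if the teacher returns shortest counterexamples, then $t\le f(n+2)$. None of our proofs uses this fact.

**Scope.** The proof of Theorem 1 uses only that ROCAs can be listed by size and run on a word. It therefore also applies to other models, such as the realtime multicounter machines of [9], with the count of candidates adjusted. The learner is not meant for practical use. It does not recover the structural results on behavior graphs in [5] or the polynomial running time in [11], neither of which is part of the theorem reproved here.
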